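\documentclass[12pt, notitlepage]{amsart}
\usepackage{latexsym, amsfonts, amsmath, amssymb, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bv}{\boldsymbol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[On the Size of Character Sums over GAPs]{On the Size of Character Sums over Generalized Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a nonprincipal character modulo a prime $p$, and let $S(\chi,r)$ be the largest absolute value of the sum of $\chi$ over a proper generalized arithmetic progression of rank $r$. Shao proved that $S(\chi,r)\ll_r p^{1/2}(\log p)^r$, and asked for examples with large sums and for an improvement under GRH. We show that, for $r\geq2$ and large $p$, \emph{every} nonprincipal character satisfies
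\[ S(\chi,r)\gg_r p^{\frac12}(\log\log p)^r. \]
We also show, unconditionally, that almost all characters modulo $p$ satisfy $S(\chi,r)\ll_r p^{1/2}(\log p)^{r/2}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $\chi$ be a nonprincipal Dirichlet character modulo $p$. A generalized arithmetic progression (GAP) of rank $r$ is a set
\[ A=\{a_0+a_1h_1+\cdots+a_rh_r: 0\leq h_i<H_i\}\subset\F_p,\qquad H_i\geq2, \]
and it is called proper when it has $H_1\cdots H_r$ elements. Our subject is the order of magnitude of
\[ S(\chi,r)=\max_A\left|\sum_{n\in A}\chi(n)\right|, \]
where $A$ runs over the proper GAPs of rank $r$. Extending the P\'olya--Vinogradov inequality, Shao \cite{shao} proved that
\begin{equation}\label{eq:shao} S(\chi,r)\ll p^{\frac12}(\log p)^r, \end{equation}
along with the same bound for primitive characters to any modulus. He ended with two questions about this estimate. Can one find characters with $S(\chi,r)$ large, as Paley did for $r=1$? Can \eqref{eq:shao} be improved on GRH? We answer the first question. Towards the second, we obtain an unconditional improvement for almost all characters.

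Throughout, implied constants depend only on $r$, and $p$ is large in terms of $r$. We write $e(x)=\exp(2\pi ix)$ and $e_p(x)=e(x/p)$, and $\|x\|$ is the distance from $x$ to $\Z$.

\subsection{Large character sums over GAPs}

Paley \cite{paley} constructed infinitely many quadratic characters $\chi$ (mod $q$) with $S(\chi,1)\gg q^{1/2}\log\log q$. Montgomery and Vaughan \cite{mv77} showed that on GRH nothing larger can occur. Characters like Paley's are rare, since $S(\chi,1)/\sqrt p$ is bounded in mean square over the nonprincipal characters modulo $p$ \cite{mv79}.

Our main theorem shows that in higher rank no special choice of character is needed.

\begin{thm}\label{thm:lower}
Let $r\geq2$. For every sufficiently large prime $p$ and every nonprincipal character $\chi$ (mod $p$),
\[ S(\chi,r)\gg p^{\frac12}(\log\log p)^r. \]
\end{thm}

The closest earlier result is Montgomery's bound \cite{mont}
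\[ \max_\theta\left|\sum_{n<p}\Big(\frac np\Big)e(n\theta)\right|\gg p^{\frac12}\log\log p, \]
which was recently extended to all nonprincipal characters (see \cite{tardy} and the references there). We borrow from Montgomery the idea of using Weil's bound to prescribe the values of $\chi$ at many points on the Fourier side.

The new difficulty is that a single parameter $\bv t\in\F_p^r$ controls both those values and the geometry of the progression. The good values of $\bv t$ are sparse, and for an arbitrary one the progression is not aligned with the prescribed pattern. We construct an explicit family of $\bv t$ for which the alignment is automatic. This family has enough bilinear structure for the pattern to occur inside it.

\subsection{Upper bounds for almost all characters}

For most characters the exponent of the logarithm in \eqref{eq:shao} can be halved.

\begin{thm}\label{thm:upper}
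For all but $O\big(p\exp(-\frac13\sqrt{\log p})\big)$ characters $\chi$ (mod $p$), we have, for every $r\geq1$,
\[ S(\chi,r)\ll p^{\frac12}(\log p)^{\frac r2}. \]
\end{thm}

There is no average over $p$ here, and the progression may depend on $\chi$. The proof rests on a reduction to short one-dimensional sums, which is valid for every character. Put
\[ \Delta_\chi(N)=\max_{x\in\F_p,\ \theta\in\R}\frac1N\left|\sum_{n=1}^N\chi(x+n)e(n\theta)\right|. \]

\begin{thm}\label{thm:reduction}
For every nonprincipal $\chi$ (mod $p$) and every $r\geq1$,
\[ S(\chi,r)\ll p^{\frac12}\Big(1+\sum_{2\leq 2^m\leq p}m^{r-1}\Delta_\chi(2^m)\Big). \]
\end{thm}

The trivial bound $\Delta_\chi\leq1$ recovers \eqref{eq:shao}. One expects $\Delta_\chi(N)\leq N^{-c}$ for $(\log p)^C\leq N\leq p$, with some constants $c,C>0$. For any character with this property, Theorems \ref{thm:lower} and \ref{thm:reduction} give
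\begin{equation}\label{eq:conj} S(\chi,r)\asymp p^{\frac12}(\log\log p)^r\qquad(r\geq2). \end{equation}
We therefore believe that Theorem \ref{thm:lower} is sharp. We have not been able to prove \eqref{eq:conj}, even for almost all characters, nor to improve \eqref{eq:shao} for all characters on GRH.

For the different problem of finding cancellation over small GAPs, see Chang \cite{chang} and Alsetri and Shao \cite{as}.

\vspace{5 mm}
In Section \ref{sec:lattice} we construct the progressions, and in Section \ref{sec:lower} we prove Theorem \ref{thm:lower}. Theorem \ref{thm:reduction} is proved in Section \ref{sec:reduction} and Theorem \ref{thm:upper} in Section \ref{sec:moment}. Section \ref{sec:open} discusses what remains open.

\section{Progressions with a Prescribed Dual Lattice}\label{sec:lattice}

In this section and the next, $r\geq2$ and
\[ J=\lfloor(\log p)^{1/(3r)}\rfloor,\qquad L=J^{r+2}. \]
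Vectors are rows, and $\bv e_1,\ldots,\bv e_r$ is the standard basis. Fix a smooth even function $w:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $(-2,2)$. Define
\[ g(\xi)=\frac{w(\xi/J)-w(4\xi)}{\xi},\qquad G(\bv\xi)=g(\xi_1)\cdots g(\xi_r), \]
with $g(0)=0$. Then $g$ is smooth, both $g$ and $g'$ are $O(1)$, and $g(j)=w(j/J)/j$ for integers $j\neq0$. We shall use the expansion
\begin{equation}\label{eq:gauss}
\chi(n)=\frac1{\tau(\bar\chi)}\sum_{b\in\F_p}\bar\chi(b)e_p(bn),\qquad|\tau(\bar\chi)|=p^{\frac12}.
\end{equation}

For nonzero $\bv t\in\F_p^r$, the lattice
\[ \Gamma(\bv t)=\{\bv j\in\Z^r:\bv j\cdot\bv t\equiv0\pmod p\} \]
has index $p$ in $\Z^r$. Call $\bv t$ \emph{aligned} if $\Gamma(\bv t)$ has a basis of the form
\begin{equation}\label{eq:aligned}
\bv m_i=T_i(\bv e_i+\bv u_i),\qquad T_i\geq L,\quad|\bv u_i|_\infty\leq1/L\qquad(1\leq i\leq r),
\end{equation}
with $T_i\in\R$ and $\bv u_i\in\R^r$.

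\begin{prop}\label{prop:dual}
If $\bv t$ is aligned, then the sum
\[ \Sigma(\bv t)=\sum_{\substack{\bv j\in\Z^r\\ j_1\equiv1\ (\mathrm{mod}\ 3)}}\bar\chi(\bv j\cdot\bv t)G(\bv j) \]
satisfies $\Sigma(\bv t)\ll p^{-1/2}S(\chi,r)+1$.
\end{prop}

\begin{proof}
Let $M$ be the matrix with rows $\bv m_i$. Then $M=DU$, where $D=\operatorname{diag}(T_i)$ and $U=I+O(1/L)$. Since $|\det M|=p$, we have $T_1\cdots T_r\asymp p$.

The homomorphism $\bv j\mapsto\bv jM^{-1}$ from $\Z^r$ to $\R^r/\Z^r$ has kernel $\Gamma(\bv t)$, so it factors through $\bv j\mapsto\bv j\cdot\bv t$. Hence there is $\bv a=(a_1,\ldots,a_r)\in\F_p^r$ such that, for every $b\in\F_p$,
\begin{equation}\label{eq:coset}
\{\bv jM^{-1}:\bv j\in\Z^r,\ \bv j\cdot\bv t=b\}=\frac{b\bv a}p+\Z^r.
\end{equation}

We first check properness. Suppose that $\bv h\in\Z^r$ is nonzero and $\bv h\cdot\bv a\equiv0\pmod p$. By \eqref{eq:coset}, $\bv jM^{-1}\bv h^{\top}$ is an integer for all $\bv j\in\Z^r$. Thus $\bv h^{\top}=M\bv n^{\top}$ for some nonzero $\bv n\in\Z^r$. If $n_i$ is a coordinate of largest absolute value, then
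\[ |h_i|=T_i|n_i+\bv u_i\cdot\bv n|\geq T_i/2. \]
So every GAP with differences $a_1,\ldots,a_r$ and lengths $2\leq H_i\leq T_i/2$ is proper.

Next we average such progressions. Put $\phi(x)=\int g(\xi)e(-x\xi)\,d\xi$. Then
\[ \phi'(x)=-2\pi i\big(J\hat w(Jx)-\tfrac14\hat w(x/4)\big), \]
and therefore $\int(1+|x|)|\phi'(x)|\,dx\ll1$. For every integer $h$,
\[ \phi(h/T_i)=\int_{-\infty}^0\phi'(x)1_{xT_i<h<0}\,dx-\int_0^\infty\phi'(x)1_{0\leq h<xT_i}\,dx. \]
Each indicator function here is a signed sum of $O(1+|x|)$ indicator functions of intervals containing between $2$ and $T_i/2$ integers. (A single point is the difference of intervals of lengths $3$ and $2$.) It follows that, for every $a_0\in\F_p$,
\begin{equation}\label{eq:smooth}
\sum_{\bv h\in\Z^r}\chi(a_0+\bv h\cdot\bv a)\prod_{i=1}^r\phi(h_i/T_i)\ll S(\chi,r).
\end{equation}

Poisson summation gives $\sum_h\phi(h/T)e(hv)=T\sum_kg(T(v+k))$. Together with \eqref{eq:gauss}, \eqref{eq:coset} and $M^{-1}D=U^{-1}$, this shows that the left side of \eqref{eq:smooth} equals
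\[ \frac{T_1\cdots T_r}{\tau(\bar\chi)}\sum_{\bv j\in\Z^r}\bar\chi(\bv j\cdot\bv t)\,e_p(a_0\,\bv j\cdot\bv t)\,G(\bv jU^{-1}). \]
Both $G(\bv j)$ and $G(\bv jU^{-1})$ vanish unless $|\bv j|_\infty\ll J$, and in that range they differ by $O(J/L)$. Take $a_0=h_0a_1$, where $h_0=\lfloor\nu T_1/3\rfloor$ and $\nu\in\{0,1,2\}$. In the same range, \eqref{eq:coset} gives
\[ e_p(a_0\,\bv j\cdot\bv t)=e\Big(\frac{h_0}{T_1}(\bv jU^{-1})_1\Big)=e(\nu j_1/3)+O(J/L). \]
Since $J^{r+1}/L\leq1$, we obtain
\[ \sum_{\bv j\in\Z^r}\bar\chi(\bv j\cdot\bv t)e(\nu j_1/3)G(\bv j)\ll p^{-\frac12}S(\chi,r)+1. \]
Multiplying by $e(-\nu/3)$ and averaging over $\nu$ finishes the proof.
\end{proof}

We now exhibit a family of aligned vectors. Let $\ell,u,v$ be primes with
\begin{equation}\label{eq:ranges}
p^{\frac15}<\ell\leq2p^{\frac15},\qquad p^{\frac14}<u\leq2p^{\frac14},\qquad p^{\frac{11}{25}}<v\leq2p^{\frac{11}{25}},
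\end{equation}
and put
\begin{equation}\label{eq:t}
y=L^{r-2}\ell uv^{-1}\in\F_p,\qquad\bv t=(1,L,\ldots,L^{r-2},y).
\end{equation}

\begin{lem}\label{lem:aligned}
Every vector $\bv t$ of the form \eqref{eq:t} is aligned.
\end{lem}

\begin{proof}
The integer vector $\bv k=(v,vL,\ldots,vL^{r-2},L^{r-2}\ell u)$ is primitive and is congruent to $v\bv t$ modulo $p$. It is orthogonal to
\[ \bv m_i=L\bv e_i-\bv e_{i+1}\quad(1\leq i\leq r-2),\qquad\bv m_{r-1}=\ell u\,\bv e_{r-1}-v\,\bv e_r. \]
Since $v/(\ell u)\ll p^{-1/100}$, these vectors satisfy \eqref{eq:aligned} with $T_1=\cdots=T_{r-2}=L$ and $T_{r-1}=\ell u$. Moreover
\[ \det(\bv m_1,\ldots,\bv m_{r-1},\bv j)=\bv j\cdot\bv k \]
for all $\bv j$, because both sides vanish at $\bv m_1,\ldots,\bv m_{r-1}$ and they agree at $\bv e_r$.

Choose $\bv m_r\in\Z^r$ with $\bv m_r\cdot\bv k=p$. Then $\bv m_1,\ldots,\bv m_r$ lie in $\Gamma(\bv t)$ and have determinant $p$, so they form a basis. After subtracting an integer combination of the other basis vectors, we may assume that
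\[ \bv m_r=\frac{p\bv k}{|\bv k|^2}+O(\ell u), \]
where $|\bv k|$ is the Euclidean length. Put $T_r=p/|\bv k|=p^{11/20+o(1)}$. We have $\bv k/|\bv k|=\bv e_r+O(p^{-1/100})$ and $\ell u\ll p^{9/20}$. Hence $\bv m_r=T_r(\bv e_r+O(p^{-1/100}))$, as required.
\end{proof}

\section{Lower Bound for Every Character}\label{sec:lower}

It remains to choose $\ell,u,v$ so that $\Sigma(\bv t)$ is large. The values of $\chi(\bv j\cdot\bv t)$ along a line through the origin cannot be prescribed independently, so we group the terms by lines.

Let $\mathcal P$ be the set of primitive $\bv j\in\Z^r$ with $j_r>0$ and $0<|j_i|<2J$ for all $i$. Then $|\mathcal P|\ll(\log p)^{1/3}$. For $\bv t$ as in \eqref{eq:t},
\begin{equation}\label{eq:lines}
\Sigma(\bv t)=\sum_{\bv j\in\mathcal P}\gamma_{\bv j}\,\bar\chi(y+c_{\bv j}),
\end{equation}
where
\[ c_{\bv j}=\frac{j_1+j_2L+\cdots+j_{r-1}L^{r-2}}{j_r},\qquad
\gamma_{\bv j}=\bar\chi(j_r)\sum_{\substack{m\in\Z\\ mj_1\equiv1\ (\mathrm{mod}\ 3)}}\bar\chi(m)G(m\bv j). \]

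Suppose that $\bv j\in\mathcal P\cap[1,J]^r$ and $3\nmid j_1$. Then exactly one of $m=\pm1$ occurs in $\gamma_{\bv j}$, and $m$ and $-m$ never occur together. Thus
\[ |\gamma_{\bv j}|\geq\frac1{j_1\cdots j_r}\Big(1-\sum_{m\geq2}\frac1{m^2}\Big)\geq\frac1{3j_1\cdots j_r}. \]
Summing over the $\bv j\in[1,J]^r$ with $\gcd(j_1,3j_2)=1$ gives
\begin{equation}\label{eq:mass}
\sum_{\bv j\in\mathcal P}|\gamma_{\bv j}|\gg(\log J)^r\gg(\log\log p)^r.
\end{equation}

The $c_{\bv j}$ are nonzero rational numbers whose numerators and denominators have size $p^{o(1)}$. They are distinct. Indeed, $c_{\bv j}=c_{\bv j'}$ means that $\sum_{i<r}(j_ij'_r-j'_ij_r)L^{i-1}=0$. Each coefficient is at most $8J^2<L$ in absolute value, so all of them vanish and $\bv j=\bv j'$.

Also $y+c_{\bv j}\neq0$ in $\F_p$. To see this, note that $vj_r(y+c_{\bv j})$ is represented by the integer $j_rL^{r-2}\ell u+vj_rc_{\bv j}$, which is less than $p$ in absolute value and is not divisible by $v$.

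We use Weil's bound in the following form (see Chapter 11 of \cite{ik}). If $d_1,\ldots,d_n\in\F_p$ are distinct and $\psi_1,\ldots,\psi_n$ are characters modulo $p$, not all principal, then
\[ \Big|\sum_{z\in\F_p}\psi_1(z+d_1)\cdots\psi_n(z+d_n)\Big|\leq np^{\frac12}. \]
Write $\E$ for the average over all triples of primes satisfying \eqref{eq:ranges}. The next lemma is an instance of the Davenport--Erd\H os--Karatsuba method for bilinear character sums.

\begin{lem}\label{lem:indep}
Let $\psi_{\bv j}$ $(\bv j\in\mathcal P)$ be characters modulo $p$, not all principal. Then
\[ \E\prod_{\bv j\in\mathcal P}\psi_{\bv j}(y+c_{\bv j})\ll p^{-\frac1{50}}. \]
\end{lem}

\begin{proof}
Denote the product by $K(y)$. Distinct pairs $(u,v)$ give distinct residues $z=L^{r-2}uv^{-1}$, since $|uv'-u'v|<p$. There are $Z=p^{69/100+o(1)}$ such pairs, and $R=p^{1/5+o(1)}$ choices of $\ell$. By H\"older's inequality,
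\[ |\E K(y)|^4\leq\frac1{ZR^4}\sum_{\ell_1,\ldots,\ell_4}\ \sum_{z\in\F_p}K(z\ell_1)K(z\ell_2)\overline{K(z\ell_3)K(z\ell_4)}. \]
In all but $3R^2$ of the quadruples, some $\ell_i$ differs from the other three.

A congruence $c_{\bv j}/\ell\equiv c_{\bv j'}/\ell'\pmod p$ is an equality of rational numbers, because the integers involved have size at most $p^{1/5+o(1)}$. The primes $\ell,\ell'$ divide no numerator or denominator of any $c_{\bv j}$, so such an equality forces $\ell=\ell'$ and $\bv j=\bv j'$.

Hence, if $\ell_i$ is unrepeated and $\psi_{\bv j}$ is nonprincipal, the factor $\psi_{\bv j}(z\ell_i+c_{\bv j})$ shares its zero with no other factor. Weil's bound then shows that the sum over $z$ is at most $4|\mathcal P|p^{1/2}$ in absolute value. Therefore
\[ |\E K(y)|^4\ll\frac p{ZR^2}+\frac{|\mathcal P|p^{1/2}}Z\ll p^{-\frac9{100}+o(1)}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
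Let $d$ be the order of $\chi$. Write $\gamma_{\bv j}=|\gamma_{\bv j}|\omega_{\bv j}$, taking $\omega_{\bv j}=1$ if $\gamma_{\bv j}=0$. We weight the triples by a Riesz product:
\[ X_{\bv j}=\operatorname{Re}\big(\omega_{\bv j}\bar\chi(y+c_{\bv j})\big),\qquad\Pi=\prod_{\bv j\in\mathcal P}(1+X_{\bv j})\geq0. \]
Both $\Pi$ and $\Pi X_{\bv j}$ are Laurent polynomials in the values $\chi(y+c_{\bv j'})$, and the absolute values of their coefficients sum to at most $2^{|\mathcal P|}=p^{o(1)}$. By Lemma \ref{lem:indep}, their averages change by $o(1)$ if these values are replaced by independent uniform $d$-th roots of unity.

After this replacement each $X_{\bv j}$ has mean zero. Its mean square is $1/2$ if $d\geq3$. If $d=2$, then $\omega_{\bv j}=\pm1$ and the mean square is $1$. Consequently, uniformly in $\bv j$,
\[ \E\,\Pi=1+o(1),\qquad\E\,\Pi X_{\bv j}\geq\tfrac12-o(1). \]
By \eqref{eq:lines}, some triple $(\ell,u,v)$ therefore satisfies
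\[ \operatorname{Re}\Sigma(\bv t)=\sum_{\bv j\in\mathcal P}|\gamma_{\bv j}|X_{\bv j}\geq\frac13\sum_{\bv j\in\mathcal P}|\gamma_{\bv j}|. \]
The theorem now follows from \eqref{eq:mass}, Lemma \ref{lem:aligned} and Proposition \ref{prop:dual}.
\end{proof}

\section{Reduction to Short Sums}\label{sec:reduction}

Let $A$ be a proper GAP of rank $r\geq1$, written as in the introduction. We need the following count, which is Proposition 2.1 of \cite{shao} applied to intervals of length $O(\delta_ip)$.

\begin{lem}[Shao]\label{lem:count}
If $1/H_i\leq\delta_i\leq1$ for each $i$, then
\[ \#\{b\in\F_p:\|a_ib/p\|\leq3\delta_i\text{ for all }i\}\ll p\,\delta_1\cdots\delta_r. \]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Put $D_H(x)=\sum_{0\leq h<H}e(hx)$. By \eqref{eq:gauss},
\begin{equation}\label{eq:complete}
\sum_{n\in A}\chi(n)=\frac1{\tau(\bar\chi)}\sum_{b\in\F_p}\bar\chi(b)e_p(a_0b)\prod_{i=1}^rD_{H_i}(a_ib/p).
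\end{equation}
We decompose $D_H$ dyadically. With $w$ as in Section \ref{sec:lattice}, let
\[ \rho_0(x)=w(H\|x\|),\qquad\rho_j(x)=w(2^{-j}H\|x\|)-w(2^{1-j}H\|x\|)\quad(2\leq2^j\leq H). \]
These functions sum to $1$. Set $W_{0,0}=D_H\rho_0$ and $W_{0,1}=0$. For $j\geq1$ set $W_{j,1}=-W_{j,0}=\rho_j(x)/(e(x)-1)$. Then
\[ D_H(x)=\sum_{1\leq2^j\leq H}\big(W_{j,0}(x)+e(Hx)W_{j,1}(x)\big). \]
With $\delta=2^j/H$, each $W_{j,\epsilon}$ is supported in $\|x\|\leq2\delta$, is $O(\delta^{-1})$, and has Lipschitz constant $O(\delta^{-2})$.

Insert this decomposition into each factor of \eqref{eq:complete}. Fix the indices $j_1,\ldots,j_r$, and put
\[ \delta_i=2^{j_i}/H_i,\qquad\sigma=j_1+\cdots+j_r,\qquad V=p\,\delta_1\cdots\delta_r. \]
Properness gives $V\geq2^\sigma$ and $2^\sigma\leq p$. These indices contribute at most $2^r$ sums of the form
\[ T=\sum_{b\in\F_p}\bar\chi(b)e_p(cb)W(b), \]
where $c\in\F_p$ and $W(b)$ is a product of $r$ of the above functions, evaluated at the points $a_ib/p$. We have $W\ll p/V$. Also $W$ is supported in the set $B$ counted in Lemma \ref{lem:count}, which has $O(V)$ elements. So $T\ll p$ in all cases.

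Let $m=\lfloor(\sigma-r-1)/(2r)\rfloor$. Only $O(1)$ choices of the indices have $m<1$, and for them we use $T\ll p$. Suppose that $m\geq1$, and put $N=2^m$. The torus $\R^r/\Z^r$ can be cut into
\[ \prod_{i=1}^r\lceil N^2/\delta_i\rceil\leq(2N^2)^rp/V\leq p/2 \]
boxes with sides at most $\delta_i/N^2$. By the pigeonhole principle, there is a nonzero $s\in\F_p$ with $\|a_is/p\|\leq\delta_i/N^2$ for all $i$.

For $1\leq n\leq N$, the difference $W(b+ns)-W(b)$ vanishes outside $B$, and it is $O(p/(VN))$ on $B$. Replacing $b$ by $b+ns$ and averaging over $n$, we get
\[ T=\sum_{b\in B}W(b)e_p(cb)\,\frac{\bar\chi(s)}N\sum_{n=1}^N\bar\chi(bs^{-1}+n)e_p(csn)+O\Big(\frac pN\Big). \]
Hence $T\ll p\big(\Delta_\chi(2^m)+2^{-m}\big)$. Each $m\geq1$ arises from $O(m^{r-1})$ choices of the indices, and summing over $m$ proves the theorem.
\end{proof}

\section{Short Sums for Almost All Characters}\label{sec:moment}

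We estimate a high moment over the character and the starting point together. Orthogonality reduces this to counting roots of polynomials, a standard device in the study of products of shifted intervals.

\begin{prop}\label{prop:moment}
Let $N$ be an integer with $\exp(\sqrt{\log p})\leq N\leq p$. Then all but $O(pN^{-1/2}\log p)$ characters $\chi$ (mod $p$) satisfy
\[ \Delta_\chi(N)\leq2\exp\Big(-\frac{(\log N)^2}{22\log p}\Big). \]
\end{prop}

\begin{proof}
Let $k=\lceil4\log p/\log N\rceil$ and $F(\chi,x,\theta)=\sum_{n=1}^N\chi(x+n)e(n\theta)$. As a function of $\theta$, $F^k$ has at most $kN$ frequencies. By the Cauchy--Schwarz inequality,
\[ \max_\theta|F|^{2k}\leq kN\int_0^1|F|^{2k}\,d\theta. \]
By orthogonality, $\sum_\chi\sum_x\int_0^1|F|^{2k}\,d\theta$ is at most $p$ times the number of solutions of
\[ \sum_{i=1}^kn_i=\sum_{i=1}^kn_i',\qquad\prod_{i=1}^k(x+n_i)\equiv\prod_{i=1}^k(x+n_i')\pmod p \]
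with $x\in\F_p$ and $1\leq n_i,n_i'\leq N$.

There are at most $p\,k!N^k$ solutions in which $(n_i')$ is a permutation of $(n_i)$. In all other cases the two products are distinct polynomials over $\F_p$, so at most $k$ values of $x$ are possible. These cases give at most $kN^{2k-1}$ solutions. Since $k\leq N^{1/2}$, we have $p\,k!N^{-k}\leq pN^{-k/2}\leq1/N$. Hence
\begin{equation}\label{eq:moment}
\sum_\chi\sum_{x\in\F_p}\max_\theta|F(\chi,x,\theta)|^{2k}\leq2k^2pN^{2k}.
\end{equation}

Put $\eta=2N^{-1/(4k+2)}$. If $|F(\chi,x,\theta)|>\eta N$, then $|F(\chi,x+h,\theta)|\geq\eta N/2$ for all integers $0\leq h\leq\eta N/4$. So each character with $\Delta_\chi(N)>\eta$ contributes at least $\frac12(\eta N/2)^{2k+1}$ to \eqref{eq:moment}. The number of such characters is at most
\[ 4k^2(2/\eta)^{2k+1}p/N=4k^2pN^{-\frac12}. \]
The proposition follows, since $k^2\ll\log p$ and $4k+2\leq22\log p/\log N$.
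\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Apply Proposition \ref{prop:moment} to every power of two between $\exp(\sqrt{\log p})$ and $p$, and also discard the principal character. In total $O\big(p\exp(-\frac13\sqrt{\log p})\big)$ characters are removed. For smaller powers of two we use $\Delta_\chi\leq1$. Every remaining character then satisfies
\[ \Delta_\chi(2^m)\ll\exp\Big(-\frac{m^2}{50\log p}\Big)\qquad(2\leq2^m\leq p). \]
Theorem \ref{thm:reduction} gives
\[ S(\chi,r)\ll p^{\frac12}\Big(1+\sum_{m\geq1}m^{r-1}e^{-m^2/(50\log p)}\Big)\ll p^{\frac12}(\log p)^{\frac r2}.\qedhere \]
\end{proof}

\section{Open questions}\label{sec:open}

The main open problem is \eqref{eq:conj}. For almost all characters, it would be enough to save a power of $N$ in $\Delta_\chi(N)$ for $N$ between a power of $\log p$ and $\exp((\log p)^{1/2+\epsilon})$. Our moment argument stops near $\exp(\sqrt{\log p})$ because it loses a factor $(2/\eta)^{2k}$, with $k\asymp\log p/\log N$, while sliding the interval recovers only a factor $N$.

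For an individual character, even the bound $S(\chi,r)=o(p^{1/2}(\log p)^r)$ appears to be open when $r\geq2$. By Theorem \ref{thm:reduction}, it would follow from $\Delta_\chi(N)=o(1)$ for $p^\epsilon\leq N\leq p$ and every fixed $\epsilon>0$. GRH gives such cancellation on intervals that start at the origin, but it is not known to do so on arbitrary intervals.

Finally, Shao also asked whether his bound holds for imprimitive characters. Here the statement has to be modified. Let $q=3\ell$ with $\ell>3$ prime, and let $\chi$ (mod $q$) be induced by the nonprincipal character modulo $3$. The sum of $\chi$ over the proper progression $\{1+3h:0\leq h<\ell\}$ is $\ell-1$. So any such extension must take the conductor into account.

\end{document}
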